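\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\title{Exact current correlation functions of a massive Dirac field in
$3/2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We express the current correlation functions of a Dirac field on a spatial
half-plane in terms of elementary functions. The result holds for any mass,
and for every local, translation-invariant, self-adjoint boundary condition
other than the two zigzag ones. The boundary condition fixes the
Chern-Simons contact term of the two-point function. We derive the mass
expansion of that function through order $1/m$, and find when the bosonized
theory with perfect-conductor conditions reproduces it and how that theory
must be corrected.

\noindent As applications we obtain, exactly in the mass, the charge induced
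by a weak magnetic flux and the profile of the Hall current.
\end{abstract}

Functional bosonization trades a massive Dirac field in $2+1$ dimensions for
a gauge field, whose action is known as an expansion in $1/m$~\cite{FrS}.
Fosco and Schaposnik extended the method to regions with a boundary, on
which the dual field obeys perfect-conductor conditions~\cite{FS0}.
In~\cite{FS} they used it to evaluate the current-current correlation
function on a half-plane, or in `$3/2+1$ dimensions', keeping the
Chern-Simons (CS) and Maxwell terms of the dual action. Their result does not
depend on which boundary condition confines the fermions.

Exact results on the fermionic side mostly concern the two Lorentz-invariant,
or bag, conditions. The response of a massless field was studied
in~\cite{FMR} and, for a slab, in~\cite{FF}; a massive field in $3+1$
dimensions was treated in~\cite{FKV}. The work closest to ours is that of Moy
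and Fradkin~\cite{MF}. For bag conditions, they gave the propagator in closed
form, both at $m=0$ and for the sign of $m$ that supports an edge mode, and
they studied current correlators and anomaly inflow.

The bag conditions are, however, just two points on a circle of admissible
ones. For the whole circle, the edge spectrum and conductance were found
in~\cite{GL}, and the one-point function of the current was studied
in~\cite{LN}. The massless theory, especially at the zigzag points, was
analyzed in~\cite{BS}.

In this article we find the correlation functions for a general point of the
circle, where to our knowledge they were not known. Neither the method of
images nor rotation invariance along the boundary is available there.
Nevertheless, the answer is elementary: it is given by (\ref{G1}) and
(\ref{Pi}), with the contact term (\ref{N0}). From it we derive the mass
expansion (\ref{exp}). We also obtain the long-wavelength kernel (\ref{k0}),
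and the exact counterparts (\ref{charge}) and (\ref{hall}) of the two
applications made in~\cite{FS}.

The model is defined on the region ${\mathcal U}=\{x_2>0\}$ by the Euclidean
action and boundary condition
\begin{equation}\label{model}
{\mathcal S}_f=\int_{\mathcal U}d^3x\,\bar\psi(\not\!\partial+i\not\!a+m)\psi\;,
\qquad (v\gamma_2+w\gamma_0)\psi=\psi\quad\text{at }x_2=0\;,
\end{equation}
where $v=\cos\theta$, $w=\sin\theta$, and $a_\mu$ is an external field with
field strength $F_{\mu\nu}$. These are all the local, translation-invariant
conditions that make the Hamiltonian self-adjoint~\cite{GL,LN}. The bag
conditions have $v=\pm1$. We exclude the zigzag points $v=0$, and treat $m=0$
as a limit. The vacuum has all the negative-energy levels filled.

Our conventions are
$\gamma_\mu\gamma_\nu=\delta_{\mu\nu}+i\epsilon_{\mu\nu\lambda}\gamma_\lambda$
and $\epsilon_{012}=\epsilon_{01}=1$. The indices $\alpha,\beta$ take the
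values $0,1$, and a tilde denotes the Fourier transform in
$x_\parallel=(x_0,x_1)$. We shall often use
\begin{equation}
s_m=\sgn m\;,\quad s_v=\sgn v\;,\quad N=\tfrac12(s_m+s_v)\;,\quad
\kappa=m/v\;,\quad n_\mu=(1,iv,0)\;.
\end{equation}
Terms with a factor $N$ are absent when $mv<0$.

Let $S$ be the propagator at $a=0$. The connected two-point function of
$J_\mu=\bar\psi\gamma_\mu\psi$, and the current induced to first order in
$a$, are
\begin{equation}\label{resp}
\Pi_{\mu\nu}(x,x')=-\tr[\gamma_\mu S(x,x')\gamma_\nu S(x',x)]\;,\quad
j_\mu(x)=-i\int_{\mathcal U}d^3x'\,\Pi_{\mu\nu}(x,x')a_\nu(x')\;.
\end{equation}

To construct $S$, we write $S=G\gamma_0$ with $G=(\partial_0+H)^{-1}$ and
$H=\gamma_0(\gamma_1\partial_1+\gamma_2\partial_2+m)$. We choose
$\gamma_0=v\sigma_1+w\sigma_3$, $\gamma_1=\sigma_2$,
$\gamma_2=v\sigma_3-w\sigma_1$. The boundary condition then says that the
lower component of $\psi$ vanishes, and at momentum $p_1$
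\begin{equation}
H=\begin{pmatrix}E&M-\partial_2\\ M+\partial_2&-E\end{pmatrix},\qquad
E=mw-vp_1\;,\quad M=mv+wp_1\;.
\end{equation}
The operator $H^2=p_1^2+m^2-\partial_2^2$ is diagonal, with a Dirichlet
condition on the lower component and the Robin condition
$(M+\partial_2)\psi_1=0$ on the upper one. With
$\omega=\sqrt{p_\parallel^2+m^2}$, the reflection coefficients in
$(H^2+p_0^2)^{-1}$ are $-1$ and $(\omega+M)/(\omega-M)$, respectively.
Applying $H-ip_0$, we get $G=G^0+G^1$, where $G^0$ is the propagator without
a boundary and
\begin{equation}\label{G1p}
\widetilde G^1=\frac{e^{-\omega z}}{2\omega}
\begin{pmatrix}K^2/D&-K\\-K&D\end{pmatrix},\quad
D=E+ip_0\;,\quad K=\omega+M\;,\quad z=x_2+x_2'\;.
\end{equation}
We have used $|D|^2=\omega^2-M^2$. The only zero of $D$ is at
$p_\parallel=(0,\kappa w)$, where $M=\kappa$ and $\omega=|\kappa|$. For $mv<0$
it is cancelled by $K$. For $mv>0$ it is the Fermi point of an edge mode,
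which has speed $|v|$ and, at that point, the density
\begin{equation}
\varpi(x_2)=2\kappa\,e^{-2\kappa x_2}\;.
\end{equation}

The essential step is to invert the Fourier transform in (\ref{G1p}). Set
\[
t=x_0-x_0'\;,\quad y=x_1-x_1'\;,\quad r=|x-x'|\;,\quad
R=\sqrt{t^2+y^2+z^2}\;,\quad \rho=s_mR\;.
\]
Then $e^{-\omega z}/2\omega$ becomes $g=e^{-m\rho}/4\pi R$, while $D$ and $K$
become
\[
{\mathcal D}={\mathcal D}_0+mw\;,\quad {\mathcal K}={\mathcal K}_0+mv\;,\qquad
{\mathcal D}_0=\partial_t+iv\partial_y\;,\quad
{\mathcal K}_0=-\partial_z-iw\partial_y\;.
\]
The only non-trivial entry is $G^1_{11}={\mathcal K}h$, where
$\tilde h=Ke^{-\omega z}/(2\omega D)$. For $z>0$, $\tilde h$ is integrable, so
\begin{equation}\label{heq}
{\mathcal D}h={\mathcal K}g\;,\qquad h\to0\quad\text{as }t^2+y^2\to\infty\;.
\end{equation}
These conditions determine $h$. Indeed, the Fourier transform of the
difference of two solutions is supported at the zero of $D$. The difference
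is thus a polynomial times a plane wave, and it must vanish because it decays.

To solve (\ref{heq}), we introduce
\begin{equation}
P=z+v\rho+iwy\;,\quad Q=t+ivy-w\rho\;,\quad q=-\frac PQ\;,\quad
L=\frac{1+m\rho}{\rho^2}\;,
\end{equation}
and $\Delta=vt+iy-wz$. Differentiating, and using $v^2+w^2=1$,
\begin{align}
{\mathcal D}_0\rho&=w+Q/\rho\;,&{\mathcal D}_0P&=vQ/\rho\;,&
{\mathcal D}_0Q&=-wQ/\rho\;,&{\mathcal D}_0\Delta&=0\;,\nonumber\\
{\mathcal K}_0\rho&=v-P/\rho\;,&{\mathcal K}_0P&=-vP/\rho\;,&
{\mathcal K}_0Q&=wP/\rho\;,&{\mathcal K}_0\Delta&=2w\;.
\end{align}
Since $dg/d\rho=-\rho Lg$, it follows that
\begin{align}\label{ders}
{\mathcal D}g&=-(LQ+w/\rho)\,g\;,&{\mathcal D}_0q&=(wq-v)/\rho\;,\nonumber\\
{\mathcal K}g&=(LP-v/\rho)\,g\;,&{\mathcal K}_0q&=q\,(wq-v)/\rho\;,
\end{align}
and hence ${\mathcal D}(qg)={\mathcal K}g$. In addition, ${\mathcal D}$
annihilates $e^{\kappa(iwy-z)}/\Delta$. Therefore
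\begin{equation}\label{h}
h=q\,g+\frac N{2\pi}\,\frac{e^{\kappa(iwy-z)}}{\Delta}
\end{equation}
solves the differential equation wherever the denominators do not vanish.

It remains to show that (\ref{h}) is smooth and decays. Regard $q$ as a
function of $\rho$. From $\rho^2=t^2+y^2+z^2$ one finds
\begin{gather}
q(\rho)=\frac{t-ivy+w\rho}{z-v\rho-iwy}\;,\qquad
q(\rho)-q(-\rho)=-\frac{2\rho}{\Delta}\;,\nonumber\\
(z-v\rho-iwy)(z+v\rho-iwy)=-\Delta\,(vt+wz-iy)\;.
\end{gather}
For $mv<0$, the first denominator has real part $z+|v|R$, so $q$ is smooth
and bounded. For $mv>0$ the same is true of $q(-\rho)$, and the other two
identities turn (\ref{h}) into
\begin{equation}\label{hsmooth}
h=q(-\rho)\,g+\frac N{2\pi}\,e^{-|m|R}\,\frac{e^{\kappa\Delta W}-1}{\Delta}\;,
\qquad W=\frac{vt+wz-iy}{z+|v|R-iwy}\;,
\end{equation}
which is smooth too. The decay at fixed $z$ is clear from (\ref{h}). Thus
(\ref{h}) is the required solution, and (\ref{ders}) gives
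\begin{align}\label{G1}
G^1(x,x')={}&\frac{e^{-|m|R}}{4\pi R}
\begin{pmatrix}q\,[LP+(wq-2v)/\rho]&\;v/\rho-LP\\
v/\rho-LP&\;-LQ-w/\rho\end{pmatrix}\nonumber\\
&+\frac N\pi\,e^{\kappa(iwy-z)}\Big(\frac\kappa\Delta-\frac w{\Delta^2}\Big)
\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{align}
As a check, take $v=1$, $m>0$ and both points on the boundary. Then
$G_{11}=(e^{-mR}/R+2m)/[2\pi(t+iy)]$, which is the boundary propagator
of~\cite{MF} in our conventions.

By Wick's theorem, every correlation function of currents at distinct points
is now an elementary function. To display the two-point function, write
$S=\Sigma+V_\mu\gamma_\mu$. With $G_\pm=\frac12(G^1_{11}\pm G^1_{22})$ and
$g_0=e^{-|m|r}/4\pi r$,
\begin{align}
\Sigma&=mg_0+wG_-+vG^1_{12}\;,\nonumber\\
V_\mu&=\frac{1+|m|r}{r^2}\,g_0\,(x-x')_\mu+\delta_{\mu0}\,G_+
+i\delta_{\mu1}(vG_--wG^1_{12})\;.
\end{align}
Denoting by $\Sigma'$, $V'$ the same functions with $x\leftrightarrow x'$, we
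arrive at
\begin{equation}\label{Pi}
\Pi_{\mu\nu}=-2\big[\delta_{\mu\nu}(\Sigma\Sigma'-V\!\cdot\!V')
+V_\mu V'_\nu+V_\nu V'_\mu
+i\epsilon_{\mu\nu\lambda}(\Sigma V'_\lambda-\Sigma'V_\lambda)\big]\;.
\end{equation}

As in~\cite{FS}, we split $\Pi=\Pi^{(1)}+\Pi^{(2)}$, where $\Pi^{(1)}$ is the
term without $G^1$. We shall need the behaviour of these kernels at short and
at long distances. By the smooth forms of $h$, $R^2G^1$ is a smooth function
of $|m|R\geq0$ and of the direction of $(t,y,z)$, including $z=0$. Its limit
as $m\to0$ is the same for both signs of $m$. Since $r\leq R$, on bounded sets
\begin{equation}\label{UV}
\Pi=O(r^{-4})\;,\qquad\partial\Pi=O(r^{-5})\;,\qquad
\Pi^{(2)}=O(r^{-2}R^{-2})\;.
\end{equation}

At large $R$ and for $N\neq0$, we use (\ref{G1}) where $|m\Delta|\geq1$ and
(\ref{hsmooth}) elsewhere. For any $N$, all the terms of $\Pi^{(2)}$ decay
exponentially with $R$, except for the product of two edge terms (the second
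line of (\ref{G1})). That product is even in $(t,y)$. For
$t^2+y^2\gg z^2+m^{-2}$ it equals
\begin{equation}\label{IR}
\frac{N^2\,n_\mu n_\nu\,\varpi(x_2)\varpi(x_2')}{4\pi^2(vt+iy)^2}
+O\big(e^{-\kappa z}(t^2+y^2)^{-2}\big)\;.
\end{equation}
The fundamental solution of ${\mathcal D}_0$ is $s_v/[2\pi(vt+iy)]$. The
leading term of (\ref{IR}) is therefore, away from $t=y=0$, the kernel
${\mathcal P}$ defined by
\begin{equation}\label{pole}
\widetilde{\mathcal P}_{\mu\nu}=\frac{iN}{2\pi}\,\frac{k_1}{k_0+ivk_1}\;
n_\mu n_\nu\,\varpi(x_2)\varpi(x_2')\;.
\end{equation}

We turn to the contact term and the Ward identity. For $x_2>0$, (\ref{UV})
shows that $\Pi^{(2)}$ is integrable in $x'$, so that only $\Pi^{(1)}$ needs
regularization. We quote the standard gauge- and Lorentz-invariant
result~\cite{DJT,Redlich}, in terms of the three-momentum $k$:
\begin{gather}
\Pi^{(1)}_{\mu\nu}(k)=\Pi_e\,(k^2\delta_{\mu\nu}-k_\mu k_\nu)
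-\Pi_o\,\epsilon_{\mu\lambda\nu}k_\lambda\;,\label{bulk}\\
\Pi_e=\frac1{2\pi}\int_0^1\!\frac{\tau(1-\tau)\,d\tau}{\sqrt{m^2+\tau(1-\tau)k^2}}\;,
\quad
\Pi_o=\frac{N_0}{2\pi}+\frac m{4\pi}\int_0^1\!\frac{d\tau}{\sqrt{m^2+\tau(1-\tau)k^2}}\;.
\nonumber
\end{gather}
Without a boundary, the constant $N_0$ depends on the regulator.

The kernel $\Pi^{(1)}$ is conserved. So is $\Pi^{(2)}$: by the Dirac equation,
its divergence consists of the two terms
$\pm\delta(x-x')\tr[\gamma_\nu G^1(x,x)\gamma_0]$, which cancel. Furthermore,
at $x_2=0$ the second row of $G(x,x')$ and the second column of $G(x',x)$
vanish, while $\gamma_0\gamma_2$ is off-diagonal. Hence
\begin{equation}\label{ward}
\partial_\mu\Pi_{\mu\nu}=0\;,\qquad
\Pi_{2\nu}(x,x')\big|_{x_2=0}=0\quad(x'\neq x)\;,
\end{equation}
and likewise in the other argument. Inside ${\mathcal U}$, $j_\mu$ is thus
conserved and gauge invariant, even when the gauge function does not vanish
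on the boundary.

It does not yet follow that $j_2$ tends to zero at the boundary, because $x$
and $x'$ can approach it together. Let $a$ be smooth, with a compact support
that may reach the boundary, and take $x=(0,0,\delta)$. After a gauge
transformation, $a(x')=O(|x'|)$. By scaling, the region $|x'|\lesssim2\delta$
contributes $O(1)$ to (\ref{resp}). Using (\ref{UV}) outside it, we get
\begin{equation}\label{log}
j_\mu=O(\log\delta)\;.
\end{equation}
For the normal component, (\ref{UV}) and (\ref{ward}) give the better bound
$\Pi_{2\nu}=O(\delta\,|x'|^{-5})$ in the outer region. We may then rescale
$x'\to\delta\,x'$ and use dominated convergence. The limit of $j_2$ is the
response of the {\em massless\/} theory, at $x_2=1$, to the potential
$x'_\lambda\partial_\lambda a_\nu(0)$. It is independent of $m$, and depends
on $a$ only through $\partial a(0)$.

We are therefore free to evaluate this limit with $mv<0$, where $\Pi$ decays
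exponentially, and with an exactly linear potential. A translation along the
boundary is then a gauge transformation, so $j_\mu$ depends only on $x_2$.
Conservation makes $j_2$ a constant, equal to its value $\Pi_o(0)F_{01}$ at
$x_2\to\infty$, with $s_m=-s_v$. We conclude that, for all $m$ and $a$,
\begin{equation}
j_2(x_\parallel,0^+)=\frac1{2\pi}\Big(N_0-\frac{s_v}2\Big)F_{01}(x_\parallel,0)\;.
\end{equation}
No charge crosses the boundary if and only if
\begin{equation}\label{N0}
N_0=\tfrac12\sgn v\;,
\end{equation}
which we adopt from now on. The bulk CS level $2\pi\Pi_o(0)$ is then the
integer $N$, which matches the edge conductance of~\cite{GL}. This is anomaly
inflow~\cite{CH}; for a massless field with bag conditions it was exhibited
in~\cite{MF}.

Let us now derive the mass expansion, at fixed $\theta$ and $s_m$. Consider
$\int_{\mathcal U}b_\mu j_\mu$, where $b$ is a second smooth field of compact
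support. By (\ref{ward})--(\ref{N0}), this is finite and gauge invariant in
$a$ and in $b$ separately. Extend $a$ smoothly to ${\mathbb R}^3$ and write
\begin{equation}\label{split}
\int_{\mathcal U}\Pi\,a=\int_{{\mathbb R}^3}\Pi^{(1)}a
+\int_{\mathcal U}{\mathcal P}a+\int_{{\mathbb R}^3}{\mathcal R}\,a\;,
\end{equation}
with ${\mathcal R}=\Pi^{(2)}-{\mathcal P}$ for $x_2'>0$ and
${\mathcal R}=-\Pi^{(1)}$ for $x_2'<0$. Up to $O(m^{-2})$, the first term is
the CS and Maxwell response, with $\Pi_o=N/2\pi$ and $\Pi_e=1/(12\pi|m|)$. To
the same accuracy, $\varpi$ may be replaced in the second term by
$\delta(x_2-d)$, where $d$ is its mean:
\begin{equation}\label{d}
d=\frac1{2\kappa}=\frac{|v|}{2|m|}\qquad(N\neq0)\;.
\end{equation}

In the third term, ${\mathcal R}$ is $m^4$ times a fixed kernel in $|m|x$ and
$|m|x'$. The part of ${\mathcal P}$ near $t=y=0$ is a compactly supported
distribution times $\varpi\varpi$, so it has an ordinary moment expansion. In
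the rest of ${\mathcal R}$ we put $a(x')=a(x)+[a(x')-a(x)]$. The first piece
involves $\int d^3x'\,{\mathcal R}$, which decays exponentially in $x_2$ and is
integrable at $x_2=0$ by (\ref{log}). The second piece converges absolutely,
since (\ref{UV}) and (\ref{IR}) give
$\int dx_2\,d^3x'\,r|{\mathcal R}|<\infty$. Taylor's formula and dominated
convergence then reduce the third term, up to $o(1/m)$, to local boundary
terms bilinear in $b$ and $a$. These have no derivative at order $m^0$, and
one derivative at order $1/m$.

Gauge invariance fixes those terms, because no non-zero local boundary form
with at most one derivative is invariant in both fields. To see this, note
that invariance in $a$ leaves only
$\int d^2x_\parallel\,c_{\mu\lambda}b_\mu F^*_\lambda$, with
$F^*_\mu=\epsilon_{\mu\lambda\nu}\partial_\lambda a_\nu$. Invariance in $b$
then requires $c_{2\lambda}F^*_\lambda=0$ and
$c_{\alpha\lambda}\partial_\alpha F^*_\lambda=0$. The three boundary values
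$F^*_\lambda$ are arbitrary functions, so $c=0$. (For the same reason, no
boundary contact term allowed by power counting can be added to $\Pi$.)

It is thus enough to exhibit one conserved, gauge-invariant current with the
right bulk terms and the right pole. In the sense of distributions, the
expansion is
\begin{align}\label{exp}
j_\mu={}&\frac N{2\pi}\Big[\Theta(x_2-d)\,F^*_\mu
-\delta(x_2-d)\,n_\mu\,\frac1{\partial_0+iv\partial_1}\,F_{01}\Big]\nonumber\\
&+\frac i{12\pi|m|}\,\partial_\nu\big[\Theta(x_2)F_{\nu\mu}\big]+o(1/m)\;,
\end{align}
where $\Theta$ is the step function. Conservation follows from
$F^*_2=F_{01}$. The pole agrees with (\ref{pole}) because
$k_1a_0-k_0a_1=k_1\,n\!\cdot\!a-(k_0+ivk_1)a_1$. The first line is the familiar
response of a CS theory with a chiral boson on its edge~\cite{FJ,Wen}. The
boson has speed $|v|$, and the edge lies at the depth $d$ inside the sample.

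For the applications we need, at finite mass, the limit $k_\parallel\to0$ of
$\widetilde\Pi(k_\parallel;x_2,x_2')$. We first take $w\neq0$, and use the
representation $\gamma_\mu=\sigma_{\mu+1}$. The boundary condition then reads
$\psi_2=u\psi_1$, with $u=\tan(\theta/2)$. Put $\zeta=p_0+ip_1$, $A=\omega+m$
and $B=\omega-m$, so that $|\zeta|^2=AB$. The solutions of $(ip_0+H)\psi=0$
are $f_\pm e^{\mp\omega x_2}$, with $f_+=(A,-i\zeta)^T$ and
$f_-=(-i\bar\zeta,A)^T$. For $x_2>x_2'$,
\begin{equation}
\widetilde G(x_2,x_2')=\frac{e^{-\omega x_2}}{2\omega A}\,f_+
\Big(f_-e^{\omega x_2'}+\frac{A\xi}{i\zeta}\,f_+e^{-\omega x_2'}\Big)^T,
\qquad\xi=\frac{\zeta+iBu}{\zeta-iAu}\;,
\end{equation}
and $\widetilde G(x_2',x_2)$ is the transpose. At $k_\parallel=0$ the trace in
(\ref{resp}) factorizes. Components with an index $2$ vanish, since
$\gamma_0\gamma_2$ is antisymmetric. With $e_\alpha=(1,i)$ and
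$U_\alpha=f_+^T\gamma_0\gamma_\alpha f_+=A^2e_\alpha-\zeta^2\bar e_\alpha$,
the other components are
\begin{equation}\label{I}
I_{\alpha\beta}=-\frac1{8\pi}\int_{|m|}^\infty\frac{d\omega}\omega\,
e^{-2\omega x_2}\Big[X_{\alpha\beta}\,e^{2\omega x_2'}+Y_{\alpha\beta}
+Z_{\alpha\beta}\,e^{-2\omega x_2'}\Big]\;.
\end{equation}
Here $X$, $Y$ and $Z$ are the averages, over the phase of $\zeta$, of
\[
U_\alpha\bar U_\beta/A^2\;,\qquad
-2\xi\,U_\alpha(\bar e_\beta+AB\,e_\beta/\zeta^2)\;,\qquad
-\xi^2\,U_\alpha U_\beta/\zeta^2\;.
\]
For $x_2<x_2'$, $I_{\alpha\beta}(x_2,x_2')=I_{\beta\alpha}(x_2',x_2)$. The term
with $X$ is $\widetilde\Pi^{(1)}$, and is defined at $x_2=x_2'$ by
(\ref{bulk}).

The averages are constant terms of Laurent series. Let $s=\sgn(m-v\omega)$.
The pole of $\xi$ lies inside the circle $|\zeta|^2=AB$ when $s=-1$, and
outside when $s=1$. In those two cases, respectively,
\[
\xi=1+\frac{2i\omega u}\zeta-\frac{2\omega Au^2}{\zeta^2}+\dots\;,\qquad
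\xi=-\frac BA+\frac{2i\omega\zeta}{A^2u}+\frac{2\omega\zeta^2}{A^3u^2}+\dots
\]
With $\ell_\alpha=(1,is)$ and $\Omega=u^{-2s}=(1+sv)/(1-sv)$, both give
\begin{align}\label{XYZ}
X_{\alpha\beta}&=2(\omega^2+m^2)\,\delta_{\alpha\beta}
-4im\omega\,\epsilon_{\alpha\beta}\;,\nonumber\\
Y_{\alpha\beta}&=-4(\omega-sm)\big(-sm\,\delta_{\alpha\beta}
+is\omega\,\epsilon_{\alpha\beta}+\omega\Omega\,\ell_\alpha\ell_\beta\big)\;,\nonumber\\
Z_{\alpha\beta}&=2(\omega-sm)^2\,\delta_{\alpha\beta}
+4\omega(2\omega-sm)\,\Omega\,\ell_\alpha\ell_\beta\;.
\end{align}
Note that $s=s_m$ at threshold, and that $s$ changes sign, at $\omega=\kappa$,
only if $N\neq0$.

When $N\neq0$, setting $k_\parallel=0$ inside the loop integral requires care.
The only singularity that is not absolutely integrable is the product of the
two poles at the Fermi point, which is proportional to
$n_\alpha n_\beta\,\varpi(x_2)\varpi(x_2')$. By (\ref{IR}),
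$\widetilde\Pi-\widetilde{\mathcal P}$ is continuous at $k_\parallel=0$. Its
value there can thus differ from $I$ only by a constant multiple of that
product.

We fix the constant with the Ward identity
$k_\beta\int_0^\infty dx_2'\,\widetilde\Pi_{\alpha\beta}=0$. At
$k_\parallel=0$, the integral of $\widetilde\Pi^{(1)}$ over the whole line
vanishes, so
\[
\int_0^\infty\!dx_2'\,I=-\frac1{8\pi}\int_{|m|}^\infty\!d\omega\,e^{-2\omega x_2}
\Big[\frac{x_2Y}\omega+\frac{Y^T+Z-X}{2\omega^2}\Big]\;.
\]
From (\ref{XYZ}), $Y^T+Z-X=-\omega^2\partial_\omega(Y/\omega)$ at fixed $s$.
The integrand is therefore
$-\frac12\partial_\omega(e^{-2\omega x_2}Y/\omega)$. Now $Y$ vanishes at
threshold, and $Y/\omega$ jumps by $16iN\kappa\,n_\alpha\delta_{\beta1}$ at
$\omega=\kappa$. Hence
\begin{equation}\label{sum}
\int_0^\infty\!dx_2'\,I_{\alpha\beta}
=-\frac{iN}{2\pi}\,n_\alpha\,\delta_{\beta1}\,\varpi(x_2)\;.
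\end{equation}
Contracted with $k_\beta$, this exactly cancels the contribution of
(\ref{pole}). The constant is zero, and
\begin{equation}\label{k0}
\widetilde\Pi_{\alpha\beta}(k_\parallel;x_2,x_2')
=I_{\alpha\beta}+\widetilde{\mathcal P}_{\alpha\beta}+o(1)\;,
\qquad k_\parallel\to0\;.
\end{equation}

For bag conditions, (\ref{k0}) holds with $I$ read as its limit $w\to0$. If
$N\neq0$, the shrinking interval $|m|<\omega<\kappa$ then leaves the term
$-n_\alpha n_\beta\varpi\varpi/4\pi$. This limit is the correct one because it
differs from the loop integral at $w=0$ only by that term, and it still
satisfies (\ref{sum}).

We apply (\ref{k0}) to static fields, setting $k_0=0$ before $k_1\to0$. Then
$\widetilde{\mathcal P}_{10}=\widetilde{\mathcal P}_{01}=iN\varpi\varpi/2\pi$.

Consider first a magnetic field with compact support inside the half-plane,
and total flux $\phi$. We take $a_1=-\int_0^{x_2}F_{12}$ and $a_0=a_2=0$, and
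set $\bar a(x_2)=\int dx_1\,a_1$. The total induced charge is
${\mathcal Q}=-i\int_0^\infty dx_2\int dx_2'\,\widetilde\Pi_{01}\,\bar a(x_2')$.
In the term with $\Pi^{(1)}$, we add and subtract the region $x_2<0$. The
integral over the whole line gives $N\phi/2\pi$. What remains converges
absolutely, so we may integrate over $x_2$ first. By (\ref{sum}), only
$\widetilde{\mathcal P}$ survives, and it gives
$(N/2\pi)\int\bar a\,\varpi$. After an integration by parts,
\begin{equation}\label{charge}
{\mathcal Q}=\frac N{2\pi}\int dx_1dx_2\,F_{12}\,\big(1-e^{-2mx_2/v}\big)\;.
\end{equation}
(See~\cite{FdSV} for a general relation between fermion number and edge
states.) For a narrow vortex at $x_2=h_2$, this is
$N\phi(1-e^{-2mh_2/v})/2\pi$. Integrating the density found in~\cite{FS} gives
instead $\mp\phi(1-e^{-6|m|h_2})/2\pi$.

That density also vanishes on the boundary, whereas the exact one does not.
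Indeed, $(X+Y+Z)_{10}=8i\omega^2(s+v)/w^2$, and (\ref{k0}) gives, for the
vortex,
\begin{equation}
\int dx_1\,j_0\Big|_{x_2=0^+}=\frac{\phi}{4\pi w^2h_2}
\Big[(s_m+v)e^{-2|m|h_2}-2Ne^{-2\kappa h_2}\Big]
-\frac{N\phi\kappa}\pi\,e^{-2\kappa h_2}\;.
\end{equation}

Consider next a uniform electric field normal to the boundary,
$a_0=-{\mathcal E}x_2$. Then
$j_1=i{\mathcal E}\int_0^\infty dx_2'\,x_2'\,\widetilde\Pi_{10}$. We again add
and subtract the negative half-line in the term with $\Pi^{(1)}$. The whole
line contributes $-N{\mathcal E}/2\pi$, and $\widetilde{\mathcal P}$
contributes $-N{\mathcal E}e^{-2\kappa x_2}/2\pi$. By (\ref{XYZ}), the rest is
\begin{align*}
\frac{\mathcal E}{2\pi}\int_{|m|}^\infty\!d\omega\;s\,e^{-2\omega x_2}\Big[
&\frac{2sm+(\Omega-1)\omega}{4\omega^2}
-(\Omega+1)\Big(1-\frac{sm}\omega\Big)\frac{x_2}2\\
&-(\Omega-1)(\omega-sm)\frac{x_2^2}2\Big]\;.
\end{align*}
At fixed $s$, the integrand is $-s\,\partial_\omega\Phi$, where
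\begin{align*}
\Phi={}&\frac{\Omega-1}8\Big[2(1+2smx_2)E_1(2\omega x_2)
-\big(3+2(\omega-sm)x_2\big)e^{-2\omega x_2}\Big]\\
&+\frac12\Big(\frac{sm}\omega-1\Big)e^{-2\omega x_2}
\end{align*}
and $E_1$ is the exponential integral. We collect the contributions from
$\omega=|m|$ and $\omega=\kappa$, using $s(\Omega-1)=2v(1+sv)/w^2$. The jump
of the last term of $s\Phi$ cancels the contribution of
$\widetilde{\mathcal P}$. The Hall current is then
\begin{equation}\label{hall}
j_1(x_2)=-\frac{N{\mathcal E}}{2\pi}+\frac{{\mathcal E}v}{8\pi w^2}
\Big[(1+s_mv)\,\Lambda(2|m|x_2)-2Nv\,\Lambda(2\kappa x_2)\Big]\;,
\end{equation}
with $\Lambda(\tau)=2(1+\tau)E_1(\tau)-3e^{-\tau}$. For the bag condition with
an edge mode, the limit $w\to0$ gives
\begin{equation}
j_1=-\frac{N{\mathcal E}}{2\pi}\Big[1-\frac{1-\tau}4\,E_1(\tau)
-\frac{1-2\tau}8\,e^{-\tau}\Big]\;,\qquad\tau=2|m|x_2\;.
\end{equation}

Since $\int_0^\infty\Lambda\,d\tau=0$, the boundary layer in (\ref{hall})
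carries no net current. Unlike the exponential profile of~\cite{FS}, it is
unbounded: for either sign of $m$,
$j_1\simeq-{\mathcal E}v\log(|m|x_2)/[4\pi(1+|v|)]$ as $x_2\to0$. For $|v|=1$,
the magnitude of this coefficient agrees with the behaviour near the walls of
the massless slab profile in~\cite{FF}.

\section*{Discussion}
The exact result allows us to say how accurate the bosonized correlator
of~\cite{FS} is. The bulk CS and Maxwell terms of that correlator agree with
ours when $N=\pm1$. Its boundary term has the pole (\ref{pole}) with $|v|=1$,
but with $\varpi$ replaced by $6|m|e^{-6|m|x_2}$. Its other non-analytic terms
are of relative order $k_\parallel^2/m^2$. Since it is gauge invariant, the
argument leading to (\ref{exp}) applies to it as well, and yields that same
formula with $|v|=1$ and $d=1/(6|m|)$.

At order $m^0$, therefore, the perfect-conductor theory describes exactly one
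of the conditions considered here: the bag condition with an edge mode,
$v=\sgn m$. The others have either no gapless edge mode or a slower one.
Thus the current correlators depend on the fermionic boundary condition even
at infinite mass.

At order $1/m$ there is a discrepancy also for that bag condition, since the
true depth (\ref{d}) is $1/(2|m|)$. It has a simple remedy. If the conducting
wall of the dual theory is placed at $x_2=1/(3|m|)$, the two expansions agree
through order $1/m$. No such shift gives agreement at distances comparable to
$1/|m|$. In particular, the term with $Y$ in (\ref{I}) depends on
$\max(x_2,x_2')$, whereas the boundary term of the dual theory depends only
on $x_2+x_2'$.

We have not constructed a dual action valid to all orders in $1/m$. We have
determined contact terms only for the two-point function, and the induced
currents are those of linear response. Finally, our estimates are not uniform
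as $v\to0$, where the edge band becomes flat and (\ref{N0}) jumps. The zigzag
points require a separate treatment.

\end{document}
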